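\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\A{\mathfrak{A}}
\newcommand\FZ{\mathfrak{Z}}
\newcommand\CG{\mathcal{G}}
\newcommand\CD{\mathcal{D}}
\newcommand\CK{\mathcal{K}}
\newcommand\CM{\mathcal{M}}
\newcommand\CN{\mathcal{N}}
\newcommand\CO{\mathcal{O}}
\newcommand\CP{\mathcal{P}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\vect{\mathrm{Vec}}
\newcommand\rep{\mathrm{Rep}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inte}{int}

\begin{document}

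\title{Gapped strings in 3+1D finite 2-group gauge theory \\ and their braided fusion 2-category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the braided fusion 2-category of string-like defects of the 3+1D quantum double model from its algebra of observables in infinite volume. The gauge group is any finite 2-group $\CG$, with any Dijkgraaf-Witten twist $\omega$. Strings are sectors at the end of a half-infinite tube, junctions are homomorphisms localized in the tube, and fusion and braiding come from placing tubes side by side. We prove that the result is the Drinfeld center $\FZ_1(2\vect_\CG^\omega)$. We also prove that this list of strings is complete: every gapped ground state of a finite-range Hamiltonian that is in the vacuum outside a tube determines a simple object, and every simple object occurs.
\end{abstract}

\tableofcontents

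\part{Preliminaries}

\section{Introduction}

The anyons of Kitaev's quantum double model form the braided fusion category $\rep(D(G))$ \cite{Kit03}. In 2+1D, statements of this kind can be made into theorems. The method of Doplicher, Haag and Roberts attaches a braided category to a ground state in infinite volume \cite{DHR71,Naa11,Oga22}, and this category has been computed in many models, recently in Levin-Wen models \cite{BK26}.

In 3+1D there are also strings, and the expected invariant is a braided fusion 2-category. For an ordinary gauge group, Else and Nayak listed the strings by a physical argument \cite{EN17}, and Kong, Tian and Zhou computed the center $\FZ_1(2\vect_G^\omega)$ \cite{KTZ20}. Kong, Tian and Zhang matched it with explicit defects of the toric code \cite{KTZ20a}. Bullivant and Delcamp studied strings with tube algebras \cite{BD19,BD20}. Our starting point is the work of Huang \cite{Hua25}. It constructs the model for a weak 2-group $\CG$, exhibits string-like operators with the fusion rules and associator of the quantum double $\CD(\CG)$, and argues that strings are modules over $\CD(\CG)$. In infinite volume, Vadnerkar classified the ground state sectors of flux strings in the toric code \cite{Vad23}.

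As far as we know, the braided 2-category has not been defined in terms of the observables of a 3+1D lattice model. So there has been no theorem that the expected list of strings is complete, or that strings on the lattice fuse and braid as in the center. There are three obstacles.
\begin{itemize}
\item A string differs from the vacuum along an infinite line. Each type of string is therefore realized by infinitely many inequivalent representations, and no unitary moves it.
\item Some strings cannot be created by a finite-depth circuit \cite{TC23}, and two simple strings side by side need not form a simple one.
\item The Hamiltonian on a string is arbitrary, and in general it is not solvable.
\end{itemize}
In this work we give such a definition (Section \ref{sec_def}) and prove the following.

\begin{thm} \label{thm_intro}
Consider the 3+1D quantum double model of a finite 2-group $\CG$ with twist $\omega \in Z^4(\mathrm B\CG;U(1))$.
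\begin{enumerate}
\item Its finite strings, finite junctions and intertwiners form a braided monoidal 2-category equivalent to $\FZ_1(2\vect_\CG^\omega)$. For $\omega=1$ this is $\FZ_1(2\rep(\CG)) \simeq 2\rep(\CD(\CG))$.
\item Let $\varphi$ be a pure gapped ground state of any bounded finite-range Hamiltonian, and suppose that $\varphi$ satisfies the vacuum constraints outside a tube. Then $\varphi$ belongs to a unique simple finite string. Up to equivalence, every simple object arises in this way.
\end{enumerate}
\end{thm}

No translation invariance or commutativity is assumed in (2). The twisted models include some with emergent fermions, and those of ordinary groups already cover the classification of 3+1D topological orders with bosonic particles \cite{LKW18,JF22}. The proof has four steps.
\begin{enumerate}
\item Compressed by the constraints outside a tube, the observables become the algebra of paths in the loop space of the classifying space. So a string defines a local system of categories on this loop space.
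\item Compressing outside several tubes identifies the product of strings with the pair-of-pants product of local systems.
\item Every local system, every morphism and every 2-morphism is realized on the lattice.
\item A spectral gap forces the half-line algebra of a string to be of type I.
\end{enumerate}

\begin{rem}
Several ideas are borrowed. Prefactorization algebras were used for anyons in \cite{BCNS25,BCS26}. Our compressed algebras are analogues of the boundary algebras of \cite{JNPW23}, and the states of Section \ref{sec_objects} are versions of the Q-system states of \cite{JNPW23,EJ25,MYL26}. Our construction of junctions is an infinite form of the sequential circuits of \cite{TC23}. A microscopic reconstruction of walls and point defects in 2+1D appears in \cite{Xu26}. We treat parallel straight strings in the exactly solvable bulk, and we do not study perturbations of the bulk.
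\end{rem}

The paper is organized as follows. Section \ref{sec_review} reviews the model and the center. Section \ref{sec_operators} computes the string-like local operators, and Section \ref{sec_def} defines the 2-category. Steps 2, 3 and 4 are carried out in Sections \ref{sec_fusion}, \ref{sec_class} and \ref{sec_gap}. Section \ref{sec_example} treats the toric code.

\section{Review of the lattice model and the Drinfeld center} \label{sec_review}

\subsection{The lattice model}

To include twists we work with 3-types. Let $X$ be a nontrivial connected 3-type with finite homotopy groups $\pi_1,\pi_2,\pi_3$, presented as an iterated twisted product of Eilenberg-MacLane complexes. A simplicial map $L \to X$ is then a labelling $\tau_k$ of the nondegenerate $k$-simplices by $\pi_k$, for $k=1,2,3$. Here $\tau_1$ is a flat connection, and the twisted coboundary of each higher $\tau_k$ is a Postnikov cocycle evaluated on the lower labels. We call such labellings \emph{flat}. If $\pi_3=0$, they are the flat $\CG$-connections of \cite{Hua25}, and homotopies are gauge transformations.

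We write $X^L$ for the mapping complex. The restriction $X^L \to X^{L_0}$ to a subcomplex is a Kan fibration, and it is a trivial fibration if $L_0 \subset L$ is a homotopy equivalence. The next lemma is the standard counting behind finite gauge theory \cite{Yet93,Qui95}.

\begin{lem} \label{lem_count}
Let $L_0 \subset L$ be finite, and let $[c]$ be the class of a flat labelling $c$ under homotopy relative to $L_0$.
\begin{enumerate}
\item If $L_0 \subset L$ is a homotopy equivalence, every flat labelling of $L_0$ has exactly $\kappa = \prod_k |\pi_k|^{n_{k-1}-n_{k-2}+\cdots}$ flat extensions. Here $n_i$ counts the nondegenerate $i$-simplices of $L$ outside $L_0$.
\item The endpoint of a uniformly random homotopy relative to $L_0$ starting at $c$ is uniform on $[c]$.
\item If $c$ and $c'$ are freely homotopic, then $[c]$ and $[c']$ have the same size.
\end{enumerate}
\end{lem}

\begin{proof}
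(1) The extensions of $\tau_1$ form a free orbit of the gauge transformations at the new vertices. Those of a higher $\tau_k$ form a torsor over the $k$-cocycles of the relative cochain complex, which is acyclic.

(2) Work in the fiber of $X^L \to X^{L_0}$. By (1), all 2-horns there have the same number $\nu$ of fillers. Fix an edge $c' \to c''$ and count the triangles with this last edge and first vertex $c$. The result is $\nu$ times the number of edges $c \to c'$, and also $\nu$ times the number of edges $c \to c''$.

(3) Restrict a homotopy from $c$ to $c'$ to $L_0$. Its extensions to $L$ start in $[c]$ exactly when they end in $[c']$. By (1), the number with a given start, or with a given end, is one constant.
\end{proof}

By (1), a uniformly random homotopy restricts to a uniformly random homotopy on any subcomplex.

Triangulate $\Rb^3$ as a product of three simplicial lines, and call the last coordinate the \emph{height}. Each $k$-simplex carries the spin $\Cb[\pi_k]$. Let $\A$ be the quasi-local C*-algebra, and $\A(S)$ the subalgebra of the open simplices in $S$. We work in the bidual $\A^{**}$. A labelling $\gamma$ of finitely many simplices has a diagonal projection $e_\gamma$. A \emph{region} is an open set that is a union of open simplices.

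Let $U$ be a bounded region. Two labellings are in the same \emph{$U$-class} if they agree outside $U$, are flat on $\bar U$, and are homotopic on $\bar U$ relative to $\bar U \setminus U$. Let $|[c]_U\rangle$ be the normalized uniform superposition of a class, and $P_U \in \A(\bar U)$ the projection onto the span of these vectors. It is diagonal on $\bar U \setminus U$. The Hamiltonian of the model is $\sum_U (1-P_U)$, where $U$ runs over the open stars of simplices. For $\pi_3=0$ these projections are the terms $A_v, C_e, B_p, D_t$ of \cite{Hua25}, each multiplied by the flatness projection of its star.

\begin{lem} \label{lem_P}
\begin{enumerate}
\item $P_U P_V = P_{U \cup V}$. So $P_U \in \A^{**}$ is defined for unbounded regions as a decreasing limit, and the same identity holds.
\item Let $W$ be a region and $L \subset \bar W$ a finite subcomplex. Suppose that $L \setminus W \subset L$ is a homotopy equivalence, with $\kappa$ as in Lemma \ref{lem_count}. For $\gamma$ flat on $L$,
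\begin{equation} \label{eq_PeP}
P_W e_\gamma P_W = \kappa^{-1} e_{\gamma|L \setminus W} P_W , \qquad e_\gamma P_W e_\gamma = \kappa^{-1} e_\gamma P_{W \setminus L} .
\end{equation}
\item Let $V$ be a bounded planar region and $m<n$. In $\A(\bar V \times [m,\infty))^{**}$, the projection $P_{V \times (n,\infty)}$ is a finite sum of projections subequivalent to $P_{V \times (m,\infty)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both sides annihilate labellings that are not flat on $L = \bar U \cup \bar V$. For flat $c$, the vector $P_U|c\rangle$ is the average endpoint of a random homotopy $h$ supported in $U$. The $V$-class of this endpoint depends only on $c$ and on $h|_{L \setminus V}$. The distribution of $h|_{L \setminus V}$ is unchanged if $U$ is replaced by $U \cup V$. Hence $P_V P_U = P_V P_{U \cup V} = P_{U \cup V}$.

(2) We may take $W$ bounded. Consider a $W$-class that agrees with $\gamma$ on $L \setminus W$. By Lemma \ref{lem_count}(2), a fraction $1/\kappa$ of its members restrict to $\gamma$. These form one $(W \setminus L)$-class, because the space of extensions from $L \setminus W$ to $L$ is contractible. Both formulas follow.

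(3) Take $L = \bar V \times [m,n]$ and $W = V \times (m,\infty)$. By (2), $e_\gamma P_{W \setminus L}$ is subequivalent to $P_W$ for flat $\gamma$. Now $P_{W \setminus L}$ is the sum of $e_\beta P_{W \setminus L}$ over the labellings $\beta$ of $L$ with flat top. A matrix unit changes each $\beta$ into a flat $\gamma$ with the same top.
\end{proof}

For a bounded planar region $V$ put
\[
z_V = \sup_n P_{V \times (n,\infty)} .
\]
This projection says that the system is in the vacuum far up above $V$. It commutes with all local operators, so it is central, and $z_V z_{V'} = z_{V \cup V'}$. By (3) it is the central support of $P_{V \times (m,\infty)}$ in $\A(\bar V \times [m,\infty))^{**}$.

\subsection{Local systems and the center} \label{sec_loc}

Let $Y$ be a space with finite homotopy groups. Write $\Loc(Y)$ for the 2-category of local systems of finite semisimple categories on $Y$. Since $Y$ has no real cohomology in positive degree, every local system can be made unitary. By averaging, every morphism between unitary local systems is isomorphic to a unitary one.

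The pullback $q^*$ along a map has a left adjoint $q_!$, given by the colimit over the homotopy fiber $Z$. The colimit of $\CN \in \Loc(Z)$ is the completion, under sums and summands, of the category with objects $(c,x)$ for $x \in \CN(c)$ and morphism spaces
\begin{equation} \label{eq_colim}
\bigoplus_{k \in \Pi_1 Z(c,c')} \Hom(k_* x,x')_{\pi_2 Z} .
\end{equation}
The subscript denotes coinvariants.

Let $E_1,\ldots,E_k \subset E$ be closed discs with the $E_i$ disjoint, and put $\Sigma = E \setminus \bigcup \inte E_i$. Let $p_i$ and $q$ be the restrictions from $X^\Sigma$ to $X^{\partial E_i}$ and $X^{\partial E}$. A \emph{multimorphism} $(\CM_1,\ldots,\CM_k) \to \CM$ is a morphism $\boxtimes_i\, p_i^*\CM_i \to q^*\CM$. Multimorphisms compose by gluing surfaces. There is a universal one, with target $q_!(\boxtimes_i\, p_i^*\CM_i)$, and universal ones compose by base change. This makes $\Loc(LX)$, for the free loop space $LX$, an $E_2$-algebra in linear 2-categories, that is, a braided monoidal 2-category.

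Let $2\vect_{\Omega X}$ be $\Loc(\Omega X)$ with the convolution product. If $X = \mathrm B\CG$, this is $2\vect_\CG$ \cite{DR18}. The following fact is standard (compare \cite{BFN10,KTZ20} and \cite[Section 5]{Hua25}), and we recall the reason.

\begin{prop} \label{prop_center}
$\Loc(LX) \simeq \FZ_1(2\vect_{\Omega X})$ as braided monoidal 2-categories.
\end{prop}

\begin{proof}
Allow also half-discs along a line on which maps are pinned to the base point. The same formulas make $(\Loc(LX),\Loc(\Omega X))$ a Swiss-cheese algebra. The universal property of the center (\cite{Tho16}, \cite[Section 5.3.1]{Lur17}) gives a braided functor $\Loc(LX) \to \FZ_1(2\vect_{\Omega X})$. It restricts a local system to $\Omega X$, and its half-braiding with the invertible object supported at $g$ is the transport along conjugation by $g$. These invertible objects generate $\Loc(\Omega X)$ freely under colimits. So a half-braiding is the same as an equivariant structure for conjugation. As $LX$ is the homotopy quotient of $\Omega X$ by conjugation, the functor is an equivalence.
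\end{proof}

We will use a strict model of these objects. From now on $E$ and the $E_i$ are unions of unit squares. Define a 2-category $\CP(\Sigma)$ as follows.
\begin{itemize}
\item An object $(m,c)$ is an integer \emph{level} $m$ with a flat labelling $c$ of $\Sigma \times \{m\}$.
\item For $m<n$, a 1-morphism $(n,c') \to (m,c)$ is a flat labelling of $\Sigma \times [m,n]$ with these ends, together with an arbitrary labelling of $\bigcup \inte E_i \times [m,n)$, its \emph{decoration}. We call it a \emph{path}. Paths compose by stacking, and identities are adjoined.
\item A 2-morphism is a homotopy class of homotopies on $\Sigma \times [m,n]$ relative to the ends. Decorations play no role here.
\end{itemize}
The case $k=1$, $E_1=E$ gives $\CP(\partial E)$, and $p_i,q$ become strict 2-functors. The hom-groupoids between different levels are those of the fundamental 2-groupoid of $X^\Sigma$. The comma 2-categories over that 2-groupoid are therefore directed, hence contractible. So a local system on $X^\Sigma$ is the same as a 2-functor on $\CP(\Sigma)$ that sends paths to equivalences. This remains true if we keep only the levels $m \le 0$.

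\part{The braided 2-category of strings}

\section{String-like local operators} \label{sec_operators}

\subsection{The path algebra}

Choose a lattice disc $E^+$ containing $E$ in its interior. For $m<n$ put
\begin{gather*}
C = \bigl(E^+ \setminus \textstyle\bigcup \inte E_i\bigr) \times [m,n] , \qquad
S = \Sigma \times \{m\} \cup \textstyle\bigcup_i \partial E_i \times [m,n] , \\
O = \Rb^3 \setminus \bigl( E \times (-\infty,m] \cup \textstyle\bigcup_i E_i \times [m,\infty) \bigr) .
\end{gather*}
Let $S'$ be the closure of $\partial C \setminus S$. Both $S \subset C$ and $S' \subset C$ are homotopy equivalences. Let $\Pi(S)$ be the finite groupoid of flat labellings of $S$ and classes of homotopies relative to $S \cap S'$.

Let $W$ be a bounded region with $\inte C \subset W \subset O$. For $h \colon \gamma \to \gamma'$ in $\Pi(S)$ define
\[
u_h^W |[c]_W\rangle = \delta_{c|S,\gamma}\, |[h \cdot c]_W\rangle , \qquad u_h^W = u_h^W P_W .
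\]
Here $h \cdot c$ is the endpoint of any extension of $h$ to a homotopy on $C$ relative to $S'$ starting at $c$. By the fibration property, $[c]_W \mapsto [h \cdot c]_W$ is a well-defined action of $\Pi(S)$.

\begin{lem} \label{lem_u}
The $u_h^W$ give a faithful $*$-representation of $\Cb[\Pi(S)]$ with unit $P_W$. If $W \subset W'$, then $u_h^{W'} = u_h^W P_{W'} = P_{W'} u_h^W$.
\end{lem}

\begin{proof}
The action of $h$ maps the $W$-classes inside $[c]_{W'}$ bijectively to those inside $[h \cdot c]_{W'}$. All $W$-classes inside one $W'$-class have the same size, by Lemma \ref{lem_count}(3). This proves the second claim.

For faithfulness we may thus enlarge $W$ to the interior of $\tilde C = \bar O \cap (\text{a large cylinder})$. Its boundary consists of $\tilde S$, which is $S$ with collars attached, and a complementary surface $\tilde S'$. Both are deformation retracts of $\tilde C$. So every $\gamma$ extends to a flat $c$ on $\tilde C$. If $h \in \Aut(\gamma)$ fixes $[c]_W$, then $h$ is the restriction of a loop in the space of flat labellings of $\tilde C$ relative to $\tilde S'$. That space is contractible, and attaching collars does not change $\Aut(\gamma)$. Hence $h=1$, and the action is free.
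\end{proof}

Define
\[
\CO_\Sigma[m,n] = \A\bigl(\textstyle\bigcup \inte E_i \times [m,n)\bigr) \otimes \Cb[\Pi(S)] .
\]
Extending homotopies trivially gives unital inclusions as $n$ grows, with inductive limit $\CO_\Sigma[m,\infty)$. We write $j_W$ for the representations above.

Now let $W$ be an unbounded region in $O$ that contains $(\inte E^+ \setminus \bigcup E_i) \times (m,\infty)$. Passing to the limit gives a normal homomorphism
\[
j_W \colon \CO_\Sigma[m,\infty)^{**} \to \A^{**} , \qquad j_W(1) = P_W .
\]
\emph{This homomorphism is injective.} Indeed, by Lemma \ref{lem_u} a state of $\CO_\Sigma[m,\infty)$ can be extended, at every finite stage, to a state of $\A$ satisfying the constraints of that stage. A weak* limit point of these extensions restricts along $j_W$ to the given state.

For $\Sigma = \partial E$ we omit the subscript. Then $\CO[m,n]$ has a basis $u_h$ indexed by the 2-morphisms between paths from level $n$ to level $m$, where $u_h$ includes the matrix unit between the decorations. Inclusions now exist in both directions along the line. The algebras $\CO[l,m]$ and $\CO[m,n]$ commute, by the interchange law.

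Let $\gamma \colon (n,y) \to (m,y')$ be a path. Whiskering by $\gamma$ is bijective on 2-morphisms, so multiplication by $e_\gamma$ is an isomorphism
\begin{equation} \label{eq_corner}
e_y \CO[n,\infty) \xrightarrow{\ \sim\ } e_\gamma \CO[m,\infty) e_\gamma .
\end{equation}
This corner is full in $e_{y'}\CO[m,\infty)$, since every longer path with bottom $y'$ is homotopic to one whose lower part is $\gamma$.

\subsection{Compression of observables}

The next lemma shows that $\CO$ contains all observables that survive the constraints, and it describes what happens when a tube splits.

For part (2), put $L = \Sigma \times [m,n]$ and
\[
W_0 = (\inte E^+ \setminus E) \times (m,\infty) , \qquad W = \bigl(\inte E^+ \setminus \textstyle\bigcup E_i\bigr) \times (m,\infty) .
\]
Let $h \colon \gamma \to \gamma'$ be a homotopy on $L$ relative to the top and to $\partial E \times \{m\}$. Define $U_h \in j_{W_0}(\CO[m,n+1])$ as follows. It vanishes unless $L$ is labelled by $\gamma$. It replaces $\gamma$ by $\gamma'$ in the interior of the tube, and acts elsewhere by the restriction of $h$ to $\partial E \times [m,n]$.

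\begin{lem} \label{lem_compress}
\begin{enumerate}
\item Let $\Sigma = \partial E$, and let $W'$ be a region with $C \setminus S \subset W' \subset O$. If $a$ is supported in the interior of $E^+ \times [m,n]$, then $P_{W'} a P_{W'} \in j_{W'}(\CO[m,n])$.
\item For general $\Sigma$, with $\kappa$ the constant of $S \subset L$,
\begin{equation} \label{eq_PU}
P_W U_h = u^W_{h|S}\, e_\gamma , \qquad P_W U_h P_W = \kappa^{-1} u^W_{h|S} .
\end{equation}
Moreover $P_W \in j_{W_0}(\CO[m,\infty)^{**})$, and $P_W\, j_{W_0}(\CO[m,\infty)^{**})\, P_W = j_W(\CO_\Sigma[m,\infty)^{**})$.
\end{enumerate}
\end{lem}

\begin{proof}
We compute with bounded regions and pass to the limit.

(1) Up to spins inside the tube, we may take $a = |c'\rangle\langle c|$ for labellings $c,c'$ of $C$ that agree on $S'$. The compression vanishes unless both are flat. In that case they are joined by a homotopy $h$ relative to $S'$. By Lemma \ref{lem_count}(3), $P_{W'} a = u^{W'}_{h|S} e_c$. Now apply \eqref{eq_PeP}.

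(2) Apply both sides of the first formula to $|[c]_{W_0}\rangle$, where $c$ is flat on $\bar W$ and extends $\gamma$. Both give multiples of $|[h|_S \cdot c]_W\rangle$, and the coefficients agree by Lemma \ref{lem_count}(3). On the other classes both sides vanish. The second formula follows from \eqref{eq_PeP}.

By Lemma \ref{lem_count}(2), $P_{W_0}P_{\inte C}$ is the sum over $\gamma$ of the averages of $U_h$ over homotopies from $\gamma$ that are stationary on $S$ and the top. Letting $n \to \infty$ gives the claim about $P_W$.

Finally, take a basis element of $\CO[m,n]$ and multiply it by the projection onto a labelling of the top of $L$. Its compression vanishes unless both of the resulting labellings of $L$ are flat. The union of the top and $\partial E \times [m,n]$ is a deformation retract of $L$. So the homotopy on $\partial E \times [m,n]$ extends to some $h$, and the element is $U_h$ times a matrix unit inside the tubes $E_i$. Conversely, every morphism of $\Pi(S)$ extends to some $h$. The last claim now follows from \eqref{eq_PU}.
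\end{proof}

\section{Strings, junctions and intertwiners} \label{sec_def}

\subsection{Definition}

Let $\mathsf D$ be the colored operad of open round discs in $\Rb^2$ of radius greater than $100$, with one operation for each inclusion of disjoint discs into a disc. Calaque and Carmona \cite{CC24} proved that, in any symmetric monoidal $\infty$-category, $E_2$-algebras are equivalent to \emph{locally constant} $\mathsf D$-algebras. These are the $\mathsf D$-algebras in which every inclusion of a single disc acts by an equivalence.

For a disc $\Delta$ of radius $r$ and $0 \le j \le 5$, let $D_j$ be the union of the closed unit squares inside the concentric disc of radius $r - 10(5-j)$. Each $D_j$ is a closed disc, $D_j \subset \inte D_{j+1}$, and $D_j$ is monotone in $\Delta$. Put
\[
\Lambda = \inte D_2 \times (2,\infty) , \qquad \Lambda^+ = \inte D_4 \times (1,\infty) .
\]
The center of $\A(\Lambda)^{**}$ lies in the center of $\A^{**}$. It is supported above any given height, since it commutes with every finite set of spins.

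\begin{defn}
\begin{itemize}
\item A \emph{string} in $\Delta$ is a projection $s = s_0\, z_{\inte D_5 \setminus D_0}$, where $s_0$ is a central projection of $\A(\Lambda)^{**}$.
\item A \emph{junction} $\rho \colon s \to t$ is a normal $*$-endomorphism of $\A^{**}$ such that
\[
\rho(s) = \rho(1) \le t , \qquad \rho(\A(\Lambda)) \subset \A(\Lambda)^{**} t , \qquad \rho(b) = b\rho(1) \ \text{ for } b \in \A(\Rb^3 \setminus \Lambda) .
\]
\item An \emph{intertwiner} $\theta \colon \rho \Rightarrow \rho'$ is an element of $\A(\Lambda^+)^{**} t$ with $\theta = \theta\rho(1)$ and $\theta\rho(x) = \rho'(x)\theta$ for all $x$.
\end{itemize}
\end{defn}

A string is thus a property of a representation at the upper end of the tube. If $\pi$ is a representation with property $t$, then $\pi \circ \rho$ has property $s$ and is locally unchanged outside $\Lambda$. It describes a string $t$ that turns into $s$ as one moves up. Under composition of endomorphisms these data form a strict 2-category, with identity junctions $x \mapsto xs$.

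Let $\Delta^1,\ldots,\Delta^k \subset \Delta$ be disjoint discs, with lattice discs $D_j^i$, and put $z = z_{\inte D_5 \setminus \bigcup D_2^i}$. The \emph{products} of strings, junctions and intertwiners are
\begin{equation} \label{eq_product}
z\, s_1 \cdots s_k , \qquad x \mapsto z\, (\rho_1 \circ \cdots \circ \rho_k)(x) , \qquad z\, \theta_1 \cdots \theta_k .
\end{equation}
The first is a string, with $s_0 = z_{\inte D_1 \setminus \bigcup D_0^i} \prod_i s_{i,0}$. The $\rho_i$ commute, since each acts trivially near the other tubes, and $z$ is supported outside their half-tubes. The identity $z_V z_{V'} = z_{V \cup V'}$ shows that products are strictly associative. So we have a strict $\mathsf D$-algebra. Its definition uses only the spins and the projections $P_U$.

\subsection{The local system of a string}

Let $E = D_j$ with $j = 0$ or $2$, and put
\[
W_m = (\inte D_5 \setminus E) \times (m,\infty) , \qquad Q_m = P_{W_m} , \qquad V_m = (\inte D_{j+1} \setminus E) \times (m,\infty) .
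\]
A family of central projections $\bar s_m \in \CO[m,\infty)^{**}$ is \emph{compatible} if it is preserved by the inclusions.

\begin{lem} \label{lem_family}
Each string satisfies $sQ_m = j_{W_m}(\bar s_m)$ for a unique compatible family. For $E = D_0$ this is a bijection between strings and compatible families, and one can take $s_0 = \sup_m j_{V_m}(\bar s_m)$.
\end{lem}

\begin{proof}
We have $sQ_m = Q_m\, s_0 z_{\inte D_3 \setminus D_0}\, Q_m$. The middle factor is supported in $\inte D_4 \times (m+1,\infty)$, so Lemma \ref{lem_compress}(1) gives $\bar s_m$. Injectivity of $j_{W_m}$ gives uniqueness, centrality and compatibility. Also $s = \sup_m sQ_m$, so the family determines $s$.

Conversely, take a compatible family for $E=D_0$. Then $j_{V_m}(\bar s_m) = P_{V_m} j_{V_n}(\bar s_n)$ for $m<n$. So the supremum $s_0$ is supported in $D_1 \times [n,\infty)$ for every $n$, and is therefore central. It satisfies $s_0 P_{V_m} = j_{V_m}(\bar s_m)$.
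\end{proof}

Put $N_s[m] = \CO[m,\infty)^{**} \bar s_m$, and identify it with its image under $j_{W_m}$. We also use the \emph{thin copy} $\tilde x = j_{V_m}(x) s$ of $x \in N_s[m]$. It lies in $\A(D_{j+1} \times [m,\infty))^{**} s$ and satisfies $\tilde x Q_m = x$. The unit of the thin copy is $sP_{V_m}$, as one sees by multiplying by $Q_n$ and letting $n \to \infty$.

\begin{defn}
A string is \emph{finite} if $N_s[m]$, for $E = D_2$, is a finite direct sum of type I factors. A junction is \emph{finite} if its space of self-intertwiners is finite-dimensional. We write $\Str(\Delta)$ for the 2-category of finite strings, finite junctions and intertwiners.
\end{defn}

Finiteness of a string is the split property of the compressed observables. It does not depend on $m$, by \eqref{eq_corner}. Each factor is $B(\ell^2)$, since $\CO[m,\infty)$ is separable and contains infinitely many spins. Closure of finiteness under composition and products is proved below.

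For a finite string, let $\hat\CM_s(m,y)$ be the category of projections in $e_y N_s[m]$, with morphism spaces $p' N_s[m] p$. A path $\gamma$ acts by $x \mapsto e_\gamma x$, and a 2-morphism $h$ acts by $u_h$. By \eqref{eq_corner}, paths act by equivalences. The finite-rank projections form a local system $\CM_s \in \Loc(X^{\partial E})$, and $\hat\CM_s$ is its completion under countable Hilbert sums.

Now take $E = D_2$ and $m \le 0$. A junction $\rho \colon s \to t$ maps $N_s[m]$ into $N_t[m]$, and it commutes with multiplication by $\CO[m,2]$. So it induces a strict morphism $\CM(\rho) \colon \hat\CM_s \to \hat\CM_t$. An intertwiner $\theta$ commutes with $Q_m$, so $\theta Q_m \in N_t[m]$ by Lemma \ref{lem_compress}(1). It induces a 2-morphism $\CM(\theta)$ with components $\theta\rho(p)$. This defines a strict 2-functor $\CM$.

\subsection{The main theorem}

A \emph{gapped string state} in $\Delta$ is a pure state $\varphi$ of $\A$ with two properties. First, $\varphi(P_{\Rb^3 \setminus D_0 \times \Rb}) = 1$. Second, there are a uniformly bounded finite-range interaction $H = \sum_Z h_Z$ and $\epsilon>0$ such that, for all local $a$,
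\begin{equation} \label{eq_gap}
\varphi(a^*[H,a]) \ge \epsilon \bigl( \varphi(a^*a) - |\varphi(a)|^2 \bigr) .
\end{equation}

\begin{thm} \label{thm_main}
\begin{enumerate}
\item $\Str$ is a locally constant $\mathsf D$-algebra, and $\CM$ is an equivalence of braided monoidal 2-categories $\Str \simeq \Loc(LX) \simeq \FZ_1(2\vect_{\Omega X})$.
\item Every gapped string state $\varphi$ satisfies $\varphi(s) = 1$ for a unique simple finite string $s$. Every simple object is equivalent to one obtained in this way from a commuting projector Hamiltonian.
\end{enumerate}
\end{thm}

Let us deduce Theorem \ref{thm_intro}. For $\omega = 1$ take $X = \mathrm B\CG$, and use $\FZ_1(2\vect_\CG) \simeq \FZ_1(2\rep(\CG)) \simeq 2\rep(\CD(\CG))$ \cite{Dec22,Hua25}.

In general, represent $\omega$ by a cocycle with values in a group $\mu_N = \langle\zeta\rangle$ of roots of unity. Let $X$ be the extension of $\mathrm B\CG$ with $\pi_3 = \mu_N$ and Postnikov class $\omega$. For a tetrahedron $\sigma$, let $T_\sigma$ multiply $\tau_3(\sigma)$ by $\zeta^{\pm 1}$, according to its orientation. The $T_\sigma$ commute with all $P_U$, and on the range of $P_U$ they agree throughout each component of $U$. In the sector $T_\sigma = \zeta$ the spins $\tau_3$ are frozen, and a gauge transformation acts with the phase given by $\omega$ on its cylinder. This sector is the twisted model, for the appropriate choice of orientation.

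The strings of the twisted model are those with $T_\sigma = \zeta$ far up in $\inte D_5 \setminus D_0$. For $\sigma$ just outside the tube, $T_\sigma$ acts as $\sum u_h$, where each $h$ is a $\mu_N$-valued homotopy on one boundary triangle. This is the action of $\zeta$ through $\pi_3 X \to \pi_2 LX$. So the twisted strings correspond to the direct summand of $\Loc(LX)$ on which $\mu_N$ acts by the tautological character. That summand is the center of the corresponding summand $2\vect_\CG^\omega$ of $2\vect_{\Omega X}$.

\section{Fusion and braiding} \label{sec_fusion}

Let $s$ be the product of finite strings $s_1,\ldots,s_k$, where $k \ge 0$. Put $E = D_2$ and $E_i = D_2^i$. Let $P_m$ be the projection of the region $(\inte D_5 \setminus \bigcup E_i) \times (m,\infty)$. For an object $(m,c)$ of $\CP(\Sigma)$ and a path $\gamma \colon (n,c') \to (m,c)$, define
\[
\Phi_{m,c}(x_1,\ldots,x_k) = x_1 \cdots x_k\, e_c P_m , \qquad w_\gamma = \kappa^{1/2} e_\gamma P_m .
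\]
Here $x_i \in e_{p_i c} N_{s_i}[m]$, and $\kappa$ is the constant of $S \subset \Sigma \times [m,n]$. By Lemma \ref{lem_compress}(2), $\Phi_{m,c}$ takes values in $N_s[m]$.

\begin{prop} \label{prop_Phi}
The maps $\Phi_{m,c}$ and the operators $w_\gamma$ form a multimorphism $\Phi$. It commutes with products of junctions and of intertwiners. For nested families of discs, the composite of the multimorphisms $\Phi$ is again $\Phi$. For the identity operation, $\Phi$ is the identity.
\end{prop}

\begin{proof}
By \eqref{eq_PeP},
\begin{equation} \label{eq_w}
w_\gamma^* w_\gamma = e_c \textstyle\prod_i e_{p_i\gamma}\, P_m , \qquad w_\gamma w_\gamma^* = e_\gamma P_n Q_m .
\end{equation}
Also $w_\gamma$ commutes with each $N_{s_i}[n]$. So, for a tuple $x$ of projections at level $n$, the operator $w_\gamma x_1 \cdots x_k$ is a natural unitary $\Phi_{m,c}(\gamma_* x) \to \gamma_* \Phi_{n,c'}(x)$.

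Let $\delta$ be a further path, from level $m$ down to level $l$. Then $P_m$ commutes with $e_\delta$, and $\kappa$ is multiplicative by Lemma \ref{lem_count}(1). Hence $w_\gamma w_\delta = w_{\delta\gamma}$, which is compatibility with composition of paths.

Let $h \colon \gamma \Rightarrow \gamma'$ be a 2-morphism. The adjoint of the first formula in \eqref{eq_PU}, applied to $h^{-1}$, gives $u_{qh} w_\gamma = w_{\gamma'} \prod_i u_{p_i h}$. Thus $\Phi$ is a multimorphism.

For levels $\le 0$, the operators $e_c$, $P_m$ and $w_\gamma$ are supported outside the half-tubes $\Lambda^i$. So the product $\rho$ of junctions $\rho_i$ satisfies
\[
\rho(\Phi(x_1,\ldots,x_k)) = \Phi(\rho_1(x_1),\ldots,\rho_k(x_k)) , \qquad \rho(w_\gamma) = w_\gamma \rho(1) .
\]
Compatibility with intertwiners is immediate from \eqref{eq_product}.

For nested discs, $P_m$ is the product of the projections of the inner and outer surfaces, by Lemma \ref{lem_P}(1). The outer projection commutes with $e_\gamma$ for the inner surfaces, and $\kappa$ is again multiplicative. So both $\Phi_{m,c}$ and $w_\gamma$ compose as claimed. For the identity operation, $P_m = Q_m$ and $\kappa = 1$.
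\end{proof}

\begin{prop} \label{prop_universal}
The product $s$ is finite, and $\Phi$ induces an equivalence $q_!(\boxtimes_i\, p_i^*\CM_{s_i}) \simeq \CM_s$.
\end{prop}

\begin{proof}
Fix $(m,y)$ with $m<0$. Let $Z$ be the space of flat labellings of $\Sigma$ that equal $y$ on $\partial E$. By Lemma \ref{lem_compress}(2) and the injectivity of $j_W$,
\begin{equation} \label{eq_PNP}
P_m N_s[m] P_m \cong \CO_\Sigma[m,\infty)^{**} \textstyle\prod_i \bar s_{i,m} .
\end{equation}
Grade the summand of $\CO_\Sigma[m,\infty)$ over $y$ by the finite groupoid $\Pi_1 Z$, giving $u_h$ the degree $[h|_{\Sigma \times \{m\}}]$. The projections onto the homogeneous parts are bounded, so the grading extends to \eqref{eq_PNP}. We compare it with \eqref{eq_colim}.

\emph{Identity degree.} Restriction from $S$ to $\Sigma \times \{m\}$ is a fibration, and its fiber is the product of the path spaces on the $\partial E_i$. By its exact sequence, the part of $\CO_\Sigma[m,\infty)$ of degree $1_c$ is the quotient of $\bigotimes_i e_{p_i c} \CO_{\partial E_i}[m,\infty)$ by the action of $\pi_2(Z,c)$. Each $N_{s_i}[m]$ is a finite sum of type I factors. So the corresponding part of \eqref{eq_PNP} is the same quotient of the spatial tensor product of the $e_{p_i c} N_{s_i}[m]$. Thus $\Phi$ identifies the summand of \eqref{eq_colim} indexed by the identity with the morphisms of identity degree.

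\emph{Other degrees.} Represent an arrow $c \to c'$ of $\Pi_1 Z$ by a path $\gamma \colon (m+1,c') \to (m,c)$ that is constant on $\partial E$. Let $\gamma^0$ be the constant path at $c'$, with the same decoration. Let $h \colon \gamma \to \gamma^0$ be the homotopy, stationary on the top and on $\partial E \times [m,m+1]$, that moves the bottom along this arrow. In the colimit there is a canonical isomorphism $(c,\gamma_* x) \to (c',\gamma^0_* x)$. By \eqref{eq_PU}, its image under $\Phi$ is
\[
w_{\gamma^0}^* U_h w_\gamma\, x_1 \cdots x_k = u_{h|S}\, x_1 \cdots x_k .
\]
This is homogeneous, and its degree is the given arrow. Every tuple is isomorphic to some $\gamma_* x$. Composing with this isomorphism reduces each summand of \eqref{eq_colim} to the identity degree. So the comparison functor is fully faithful.

\emph{Generation.} We have $sQ_m \le \sup_n P_n Q_m$. The projection $P_n Q_m$ is a finite sum of terms $e_\delta e_{c'} P_n Q_m$, where $\delta$ is a path in $\CP(\partial E)$ and $c'$ is flat on $\Sigma \times \{n\}$. Changing the decoration of $\delta$ by a matrix unit, we may assume that $\delta$ and $c'$ form a flat labelling $\gamma$ of $\Sigma \times [m,n]$. By \eqref{eq_w}, the term is then subequivalent to $P_m$. So $sP_m$ has full central support in $N_s[m]$.

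Now $sP_m$ is a sum of projections $\Phi_{m,c}(x)$ with all $x_i$ minimal. They fall into finitely many equivalence classes, and they have finite-dimensional corners by full faithfulness. Hence $N_s[m]$ is a finite sum of type I factors, and these projections generate its finite-rank projections under sums and summands.
\end{proof}

\begin{rem} \label{rem_core}
The construction of $\Phi$ and the proof of Proposition \ref{prop_universal} also apply to one string $s$, with $E_1 = D_0$ and $E = D_2$. Here $Z$ is contractible, so $N_s[m]$ for $D_0$ is, summand by summand, a corner of $N_s[m]$ for $D_2$. Hence finiteness can be tested on either disc. The two local systems correspond under the equivalence $q_! p_1^*$.
\end{rem}

\section{Classification of strings and junctions} \label{sec_class}

\subsection{Intertwiners}

We need a form of Haag duality along the string.

\begin{lem} \label{lem_haag}
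Let $l<n$ and $x \in N_s[l]$. If the image of $x$ in $N_s[l-1]$ commutes with $\CO[l-1,n]$, then $x$ comes from $N_s[n]$.
\end{lem}

\begin{proof}
By \eqref{eq_corner}, $x = \sum_\gamma e_\gamma x_\gamma$, where $\gamma$ runs over the paths on $[l,n]$ and $x_\gamma \in N_s[n]$. Two paths $\gamma,\gamma'$ with the same top can be extended by one step downwards so that a 2-morphism $h$ joins them. Since $u_h$ commutes with $x$ and with $N_s[n]$, we get $x_\gamma = x_{\gamma'}$.
\end{proof}

\begin{prop} \label{prop_2mor}
For junctions $\rho,\rho' \colon s \to t$ between finite strings, $\theta \mapsto \CM(\theta)$ is a bijection onto the 2-morphisms $\CM(\rho) \Rightarrow \CM(\rho')$.
\end{prop}

\begin{proof}
Take $E = D_2$. If $\theta Q_0 = 0$, then $\theta\rho(xQ_0x') = \rho'(x)\theta Q_0 \rho(x') = 0$ for all $x,x'$. The central support of $Q_0$ dominates $s$, so $\theta = 0$.

A 2-morphism is an element $\vartheta = \vartheta\rho(Q_0) \in N_t[0]$ that intertwines $\rho$ and $\rho'$ on every $N_s[m]$ with $m \le 0$. It commutes with $\CO[m,2]$, so it comes from $N_t[2]$ by Lemma \ref{lem_haag}. Let $\tilde\vartheta$ be its thin copy at level $2$, and put $Q = P_{V_2}$. We claim that
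\begin{equation} \label{eq_thin}
\tilde\vartheta\, \rho(QaQ) = \rho'(QaQ)\, \tilde\vartheta \qquad \text{for all } a \in \A .
\end{equation}

Let $a$ be local and supported below height $n>2$. Let $e_{il}$ be matrix units for the spins of $\Lambda$ up to height $n$. In $\A(\Lambda)^{**}t$ we have $\sum_i \rho(e_{ii}) \le \sum_i e_{ii}t$, and the terms on each side are mutually equivalent. By comparison of projections, there is $v$ with $vv^* = \rho(e_{11})$ and $v^*v \le e_{11}$. Put $u = \sum_i \rho(e_{i1}) v e_{1i}$. Then $uu^* = \rho(1)$, and $ub = \rho(b)u$ whenever $b$ is generated by the $e_{il}$ and the spins outside $\Lambda$. Choose $u'$ for $\rho'$ in the same way.

The element $u'^* \vartheta u$ commutes with $\CO[m,n]$ for all $m$, so it comes from $N_t[n]$. Therefore $u'^* \tilde\vartheta u$ is the product of $Q$ with an operator that commutes with both $Q$ and $a$. In particular it commutes with $QaQ$. Since $\rho(QaQ) = uQaQu^*$ and $\rho'(QaQ) = u'QaQu'^*$, this proves \eqref{eq_thin}. By normality, \eqref{eq_thin} holds for all $a \in \A^{**}$.

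By Lemma \ref{lem_P}(3) there are partial isometries $v_i \in \A(\Lambda^+)^{**}$ with $v_0 = Q$, $v_i^* v_i \le Q$ and $\sum_i v_i v_i^* = z_{\inte D_3 \setminus D_2} \ge s$. Put
\[
\theta = \sum_i \rho'(v_i)\, \tilde\vartheta\, \rho(v_i)^* \in \A(\Lambda^+)^{**} t .
\]
Applying \eqref{eq_thin} to $v_i^* a v_l$ shows that $\theta$ is an intertwiner. It satisfies $\theta Q = \tilde\vartheta$, so it induces $\vartheta$.
\end{proof}

The unitary morphisms $\hat\CM_s \to \hat\CM_t$ are twisted unitary representations of a finite groupoid. Such a representation is finite-dimensional exactly when its commutant is. So $\rho$ is finite exactly when $\CM(\rho)$ preserves finite rank. In particular, finite junctions are closed under composition. They are closed under products by Propositions \ref{prop_Phi} and \ref{prop_universal}.

\subsection{Junctions}

\begin{prop} \label{prop_1mor}
Every morphism $\CM_s \to \CM_t$ is isomorphic to $\CM(\rho)$ for a finite junction $\rho$.
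\end{prop}

\begin{proof}
By Remark \ref{rem_core}, the morphism is induced by a unitary morphism $F$ of the local systems for $E = D_0$. We take $F$ to be defined at all levels and extend it to the completions. Evaluating $F$ on the units gives normal homomorphisms $F_n \colon N_s[n] \to N_t[n]$.

Sum the structure unitaries of $F$ over all paths on $[m,n]$. This gives a partial isometry $u_{m,n} \in N_t[m]$ from $F_n(1)$ to $F_m(1)$. The axioms of a morphism say that
\begin{equation} \label{eq_cocycle}
u_{l,m} u_{m,n} = u_{l,n} , \qquad F_m(bx) = u_{m,n}\, b F_n(x)\, u_{m,n}^* \quad \text{for } b \in \CO[m,n],\ x \in N_s[n] .
\end{equation}
Let $u_n$ be the thin copy of $u_{3,n}$, and put $Q = P_{V_3}$. For local $a$ supported below height $n$, put
\[
\psi(a) = u_n a u_n^* .
\]
This does not depend on $n$. Indeed $u_{n'} = u_n \tilde u_{n,n'}$, the last factor commutes with $a$, and $u_n$ absorbs its range projection. So $\psi$ extends to a normal completely positive map on $\A^{**}$. It has three properties.
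\begin{itemize}
\item[(a)] $\psi(xb) = \psi(x)b$ and $\psi(bx) = b\psi(x)$ if $b$ is supported outside $D_1 \times [3,\infty)$, or if $b = P_U$ with $U$ disjoint from $D_0 \times \Rb$. This holds because such $b$ commute with all $u_n$.
\item[(b)] $\psi(x)\psi(x') = \psi(xQx')$. For local $a,a'$ and large $n$, the left side is $u_n a Q a' u_n^*$, since $u_n^* u_n$ is $Q$ times the thin copy of $F_n(1)$. In this expression the factors of $Q$ above the support of $a'$ are absorbed by $u_n^*$. So it equals $\psi(aQ'a')$ for every sufficiently large finite part $Q'$ of $Q$. Pass to the limit and use normality.
\item[(c)] For $m \le 3$, $\psi$ restricts to $x \mapsto u_{m,3}^* F_m(x) u_{m,3}$ on $N_s[m]$. This follows from \eqref{eq_cocycle} for local $x$, and then by normality. In the same way, $\psi(j_{V_3}(\bar s_3)) = \psi(1)$.
\end{itemize}
By (c), $\psi$ induces a strict morphism $F' \cong F$ on the levels $\le 0$.

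Let $s_0$ be as in Lemma \ref{lem_family}. The projection $s_0 Q = j_{V_3}(\bar s_3)$ is properly infinite. By Lemma \ref{lem_P}(3), each $s_0 P_{V_n}$ is subequivalent to it, and hence so is their supremum $s_0$. Choose $v \in \A(D_1 \times [3,\infty))^{**}$ with $v^*v = s_0$ and $vv^* \le s_0 Q$, and define
\[
\rho(x) = \psi(vxv^*) .
\]
By (b), $\rho$ is a homomorphism. By (a), $\rho(s) = \rho(1) \le t$, and $\rho(b) = b\rho(1)$ outside $\Lambda$. Since $v$ and all $u_n$ lie in $\A(\Lambda)^{**}$ up to the factor $t$, the map $\rho$ is a junction.

It remains to identify $\CM(\rho)$. Let $\Phi$ be the multimorphism of Remark \ref{rem_core}. Its values and structure maps lie in $Q\A^{**}Q$, and $\psi \circ \Phi = \Phi \circ F'$ by (a). On $Q\A^{**}Q$ we have $\rho(x) = g\psi(x)g^*$, where $g = \psi(vQ) \in \A(\Lambda)^{**}t$ satisfies $g^*g = \psi(1)$. So $g$ gives an isomorphism $\Phi \circ F' \cong \CM(\rho) \circ \Phi$. Since $\Phi$ is universal, $\rho$ is finite and $\CM(\rho)$ is isomorphic to the given morphism.
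\end{proof}

\subsection{Strings} \label{sec_objects}

\begin{prop} \label{prop_obj}
Every local system is equivalent to $\CM_s$ for a finite string $s$. If it is simple, then $s$ can be chosen so that $\varphi(s) = 1$ for a gapped string state $\varphi$ of a commuting projector Hamiltonian.
\end{prop}

\begin{proof}
By Remark \ref{rem_core} we may take $E = D_0$. Let $\CN$ be a simple unitary local system, so that transport is transitive on its simple objects. Fix a simple $x \in \CN(y)$. Let $K \subset \pi_1(X^{\partial E},y)$ be the stabilizer of its isomorphism class, and $\chi$ the character by which $\pi_2(X^{\partial E},y)$ acts on it. For $g \in K$ choose a one-step path $\gamma_g$ and a unitary $f_g \colon x \to (\gamma_g)_* x$. Give all $\gamma_g$ on $[n,n+1]$ one decoration $d_n$.

Let $x_{m,n} = \bigoplus_\gamma \gamma_* x$, summed over all paths from $(n,y)$ to level $m$. The isometry $|K|^{-1/2} \sum_g f_g$ embeds $x_{m,n}$ in $x_{m,n+1}$. Let $x_{m,\infty}$ be the Hilbert inductive limit. It contains every simple object of $\CN$ at level $m$ infinitely often. So $N[m] = \End(x_{m,\infty})$ is a finite sum of type I factors. The algebra $\CO[m,\infty)$ acts on $x_{m,\infty}$ through 2-morphisms, compatibly with \eqref{eq_corner}. We show that its image is weakly dense.

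A word $\mathbf g \in K^r$ gives a path $\gamma_{\mathbf g}$ and a unitary $f_{\mathbf g} \colon x \to (\gamma_{\mathbf g})_* x$. Suppose $\mathbf g$ and $\mathbf g'$ have the same product. The $\chi$-isotypic part of the span of the $u_h$, for $h \colon \gamma_{\mathbf g} \Rightarrow \gamma_{\mathbf g'}$, is one-dimensional. Let $v_{\mathbf g',\mathbf g}$ be its element that takes $f_{\mathbf g}$ to $f_{\mathbf g'}$. These are matrix units, and they multiply under concatenation of words. Put
\[
\varpi_n = |K|^{-1} \sum_{g_1 g_2 = g_1' g_2'} v_{(g_1',g_2'),(g_1,g_2)} \in \CO[n-1,n+1] , \qquad \Pi_n = \prod_{i>n} \varpi_i .
\]
The $\varpi_i$ are commuting projections. A finite consecutive product of them projects onto the uniform superpositions of words with a fixed product. In the limit the last letter is itself uniform, so $\Pi_n$ acts on $x_{m,\infty}$ as the projection onto $x_{m,n}$.

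If $\gamma_* x \cong \gamma'_* x$, there is a 2-morphism $h \colon \gamma\gamma_g \Rightarrow \gamma'\gamma_1$ for some $g \in K$. Then $\Pi_n u_h \Pi_n$ spans $\Hom(\gamma_* x,\gamma'_* x)$. So the weak closure contains every $\End(x_{m,n})$, which proves density.

We get a compatible family with $\CO[m,\infty)^{**} \bar s_m = N[m]$, and hence a finite string $s$ by Lemma \ref{lem_family}. Sending a projection to its range is an equivalence $\CM_s \simeq \CN$. Sequences $(d_n)$ that differ infinitely often give orthogonal strings. Sums of such strings realize all direct sums of local systems.

For the last claim, note that $\Pi_m u_h \Pi_m = 0$ for $u_h \in \CO[m,n]$ unless $h$ joins two paths $\gamma_{\mathbf g},\gamma_{\mathbf g'}$. Counting words gives $\Pi_m v_{\mathbf g',\mathbf g} \Pi_m = |K|^{m-n} \Pi_m$. Hence $\Pi_m$ is a minimal projection of $\CO[m,\infty)^{**}$, and $\Pi_m \le \bar s_m$.

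Take the commuting projector Hamiltonian whose terms impose the constraints outside $D_0 \times \Rb$ and all the $\varpi_n$. It has a state $\varphi$ of zero energy, by Lemma \ref{lem_u} and compactness. This state is unique, by Lemma \ref{lem_compress}(1) and the minimality of the $\Pi_m$. So $\varphi$ is pure, and its GNS Hamiltonian has integer spectrum and a one-dimensional kernel. Thus \eqref{eq_gap} holds with $\epsilon = 1$, and $\varphi(s) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
Send a string $s$ to $\CM_s$. Send a junction $\rho$ out of a product of strings to the multimorphism $\CM(\rho) \circ \Phi$. By Proposition \ref{prop_Phi}, this strictly preserves the composition of multimorphisms over $\mathsf D$ and their 2-morphisms. By Proposition \ref{prop_universal}, it preserves universal multimorphisms. So it is a morphism of $\mathsf D$-algebras from $\Str$ to $\Delta \mapsto \Loc(X^{\partial D_2})$.

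It is an equivalence on each disc, by Propositions \ref{prop_2mor}, \ref{prop_1mor} and \ref{prop_obj}. The target is the locally constant algebra of the $E_2$-algebra $\Loc(LX)$. Now apply \cite{CC24} and Proposition \ref{prop_center}.
\end{proof}

\section{Gapped strings are finite} \label{sec_gap}

For an ordinary spin chain, a gap implies the split property \cite{Has07,Mat13}. That theorem does not apply directly, because the string algebra is not a tensor product of spins. We give a direct argument. It uses the idea of Hastings' factorization of the ground state projection, and Connes' idea \cite{Con76} of looking for compact operators in the C*-algebra generated by two commuting factors.

\begin{lem} \label{lem_alg}
Let $B \subset B(\CK)$ be a unital C*-algebra with finite-dimensional commutant. Let $C_1,\ldots,C_l \subset B(\CK)$ be $B$-bimodules with $C_i C_i^* \subset B$ and $C_i^* C_i \subset B$. Suppose that $C_1 + \cdots + C_l$ contains all finite-rank operators. Then the restriction of $B$ to some irreducible subspace contains an operator of rank one.
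\end{lem}

\begin{proof}
Decompose $\CK$ into finitely many irreducible representations, and choose one of them, $(\pi,\CK_0)$, whose kernel $I$ is minimal. Let $J$ be the intersection of the kernels different from $I$, with $J = B$ if there are none. Then $I \cap J = 0$. Since $I$ is prime, $\pi(J) \ne 0$.

By Kadison transitivity, the finite-rank operators on $\CK_0$ form a simple $B$-bimodule $\mathcal F$. Choose $i$ minimal such that $\mathcal F$ meets $C_1 + \cdots + C_i$ nontrivially, and put $C_< = C_1 + \cdots + C_{i-1}$. Then $\mathcal F \subset C_< + C_i$ and $\mathcal F \cap C_< = 0$. For $T = C_i \cap C_<$ we have $TT^* C_i \subset T$. So $TT^* \mathcal F \subset \mathcal F \cap C_< = 0$, that is, $TT^* \subset I$.

Take $\xi \in \mathcal F$ of rank one, and write $\xi = c_< + c$ with $c_< \in C_<$ and $c \in C_i$. Multiplying by an element of $J$ that fixes the range of $\xi$, we may assume $cc^* \in J$. Since $c \ne 0$, we get $\pi(cc^*) \ne 0$. If $x \in B$ and $x\xi = 0$, then $xc \in T$, so $\pi(x)\pi(cc^*) = 0$. By Kadison transitivity, the range of $\pi(cc^*)$ lies in the range of $\xi$.
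\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(2)]
The existence statement is Proposition \ref{prop_obj}. Let $\varphi$ be a gapped string state, with GNS vector $\Omega$. Take $E = D_0$ and $P = P_{\Rb^3 \setminus E \times \Rb}$. Let $\CO$ be the algebra of the whole line. By Lemma \ref{lem_compress}(1), it acts irreducibly on the range $\CK$ of $P$. Put
\[
N_- = \CO(-\infty,0]'' , \qquad N_+ = \CO[0,\infty)'' , \qquad R = (N_- \vee N_+)' .
\]

\emph{Step 1: a Hamiltonian on the line.} The operators $Ph_ZP$, for $Z$ meeting $D_1 \times \Rb$, form a bounded finite-range interaction in $\CO$. It generates a dynamics with the local elements as a core, exactly as for spin chains \cite[Theorem 6.2.4]{BR}. Each $x \in \CO[m,n]$ has a local lift $a$, supported on $D_1 \times [m,n]$, that commutes with $P$. Apply \eqref{eq_gap} to these lifts. It follows that the dynamics is implemented on $\CK$ by an operator $\bar H \ge 0$ with kernel $\Cb\Omega$ and spectral gap at least $\epsilon$.

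\emph{Step 2: the grading at level $0$.} Let $\Gamma$ be the fundamental groupoid of $X^{\partial E}$. For $k \colon y \to y'$ in $\Gamma$, let $\CO_k$ be the span of the $u_h$ whose restriction to level $0$ is $k$. The parts of identity degree generate $N_- \vee N_+$. By homotopy extension, there are finitely many $b_i \in \CO_k$ with $\sum_i b_i b_i^* = e_{y'}$.

The maps $\alpha_k(r) = \sum_i b_i r b_i^*$ define an action of $\Gamma$ on the algebras $Re_y$, with $ar = \alpha_k(r)a$ for $a \in \CO_k$. The invariant elements commute with $\CO$, so they are scalars. Since $\Gamma$ is finite, $R$ is finite-dimensional.

Put $B = C^*(N_-,N_+,R)$. We claim that $\CO_k B \CO_k^* \subset B$. Inserting the sums $\sum b_i b_i^*$ for $k^{-1}$, we see that it suffices to check this on $R$, which we have done, and on $N_\pm$. Take $x \in N_+$, and basis elements $u_h,u_{h'} \in \CO_k$ on an interval $[-n,n]$. Then $u_h x u_{h'}^*$ vanishes unless the sources of $h$ and $h'$ have the same lower half. In that case the lower halves $\delta,\delta'$ of their targets are homotopic. Choose a basis element $b \in \CO[-n,0]$ from $\delta'$ to $\delta$. By \eqref{eq_corner}, $b^* u_h x u_{h'}^* \in e_{\delta'} N_+$. Hence $u_h x u_{h'}^* \in bN_+ \subset B$. The case of $N_-$ is symmetric.

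It follows that the spaces $C_k = \sum_i b_i B$ are $B$-bimodules with $C_k C_l \subset C_{kl}$ and $C_k^* = C_{k^{-1}}$. They are closed, since $x = \sum_i b_i (b_i^* x)$ on $C_k$. So they form a Fell bundle over the finite groupoid $\Gamma$. Their sum $\mathcal C$ is the image of its C*-algebra, so it is a C*-algebra, and it contains $\CO$.

\emph{Step 3: compact operators.} Write $\bar H = H' + h$, where $h \in \CO$ is the finite sum of the terms that cross level $0$. Then $H'$ is bounded below, and $e^{itH'}$ normalizes $N_-$ and $N_+$. By the Borchers-Arveson theorem \cite[Theorem 3.2.46]{BR}, its action on $N_\pm$ is implemented by a positive operator $H_\pm$ affiliated with $N_\pm$.

The three unitary groups commute, and $e^{itH'} e^{-itH_-} e^{-itH_+}$ lies in $R$. So it equals $e^{itb}$ for some $b \in R$, and
\[
e^{-H'} = e^{-H_-} e^{-H_+} e^{-b} \in B .
\]
Thus the resolvents of $H'$ lie in $B$, and by the Neumann series those of $\bar H$ lie in $\mathcal C$. By the gap, $|\Omega\rangle\langle\Omega| \in \mathcal C$. By irreducibility, $\mathcal C$ contains all compact operators.

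\emph{Step 4: type I.} Lemma \ref{lem_alg} gives an irreducible subspace on which $B$ contains an operator of rank one. Cut it down by a minimal projection of $R$. We obtain a subspace on which $N_\pm$ restrict to commuting factors $M_\pm$, and $C^*(M_-,M_+)$ contains a projection $p$ of rank one.

The factor $M_+$ is hyperfinite, hence semidiscrete. So multiplication is an isomorphism $M_- \otimes_{\min} M_+ \cong C^*(M_-,M_+)$ \cite{EL77}. The corner of $p$ in this algebra is $\Cb p$. So $p$ is a minimal projection of $M_- \mathbin{\bar\otimes} M_+$, and $M_+$ is of type I.

\emph{Step 5: the string.} This factor corresponds to a minimal central projection of $\CO[0,\infty)^{**}$ of type I. Transport it along all paths, using \eqref{eq_corner}. The transport depends only on the homotopy class of the path, so the orbit is finite at each level. Its sums form a compatible family. By Lemma \ref{lem_family} and Remark \ref{rem_core}, this is a finite string $s$. It is simple, because transport is transitive on its factors.

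The central projection $s$ is nonzero on $\CK$, and $\varphi$ is pure, so $\varphi(s) = 1$. Distinct simple finite strings come from disjoint orbits and are orthogonal. This gives uniqueness.
\end{proof}

\section{Example: 3+1D toric code model} \label{sec_example}

For an ordinary group $G$ with twist $\omega$, a simple object is given by three data, up to conjugation and coboundaries \cite{KTZ20}:
\begin{itemize}
\item a flux $g \in G$;
\item a subgroup $K$ of the centralizer of $g$;
\item a trivialization of the transgression of $\omega$ on $K$.
\end{itemize}
This is the list proposed in \cite{EN17}. By Theorem \ref{thm_main}, every gapped string is joined by an invertible junction to a string with exactly one of these labels.

For the toric code, $X = \mathrm B\Zb_2$ and $LX \simeq \mathrm B\Zb_2 \sqcup \mathrm B\Zb_2$. So there are exactly four types of gapped string. The choice $K = \Zb_2$ gives the trivial string $\mathbf 1$ and the flux string $m$. The choice $K = 1$ gives the Cheshire string $\mathbf 1_c$ and $m_c = m \otimes \mathbf 1_c$.

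For $\mathbf 1$, the algebra $e_y N_s[m]$ with $y$ of trivial flux is a factor, and the holonomy along the string acts trivially on $\CM_s(y) = \vect$. The endomorphism category is $\rep(\Zb_2)$, generated by the point charge $e$.

For $\mathbf 1_c$, the algebra has two factors, distinguished by the Wilson line from level $m$ to the upper end of the string. Holonomy exchanges them. They are the two simple objects of the state category in \cite{Hua25}, and the endomorphism category is $\vect_{\Zb_2}$.

For two Cheshire strings, Proposition \ref{prop_universal} gives four factors with the diagonal action of $\Zb_2$. There are two orbits, distinguished by the Wilson line between the strings at infinite height. Hence $\mathbf 1_c \otimes \mathbf 1_c \simeq \mathbf 1_c \oplus \mathbf 1_c$. So the braided 2-category described in \cite{KTZ20a} contains every gapped string of the model.

\end{document}
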